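# Uniform hyperbolicity of the geodesic flow in geometrically finite Hilbert geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the geodesic flow of a geometrically finite quotient of a Hilbert geometry to be uniformly hyperbolic on its non-wandering set.

We then show that every geometrically finite group preserves a convex set whose flow is uniformly hyperbolic everywhere. For an irreducible group, the cusps can be made asymptotically hyperbolic and the contraction rate optimal. This answers a question of Crampon and Marquis.

For weakly geometrically finite groups, we determine exactly when such a convex set exists. We also construct a group for which uniform hyperbolicity on the non-wandering set fails for every choice of convex set.

## 1. Introduction

*This paper takes up the dynamical study begun by Crampon and Marquis in [CM2]. For the geometry of the quotients we rely on [CM1], as corrected in [BM1].*

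A *domain* is a properly convex open subset $\Omega$ of $\mathbb P^n$, $n\ge2$. It carries the Hilbert distance $d_\Omega$, which comes from a Finsler metric $F$. The domain is *round* if it is strictly convex with $\mathcal C^1$ boundary. In that case the geodesic flow $\varphi^t$ on the bundle $H\Omega$ of tangent directions preserves a splitting $\mathbb RX\oplus E^s\oplus E^u$. As in [CM2], stable and unstable vectors are measured by the Finsler length of their projection to $\Omega$.

The flow has *rate* $\chi$ on a subset of $H\Omega$ if there is a constant $A$ such that
$$\|d\varphi^tZ^s\|\le Ae^{-\chi t}\|Z^s\|,\qquad \|d\varphi^{-t}Z^u\|\le Ae^{-\chi t}\|Z^u\|\qquad(t\ge0)$$
along every orbit segment in that subset. It is *uniformly hyperbolic* there if it has some rate $\chi>0$.

Let $\Gamma$ be a non-elementary discrete group preserving a round domain $\Omega$. Let $\Lambda$ be its limit set and $C$ the convex hull of $\Lambda$ in $\Omega$. The geodesics with both ends in $\Lambda$ form the lift $\mathtt{NW}$ of the non-wandering set. The group is *weakly geometrically finite* if every limit point is conical or bounded parabolic. It is *geometrically finite* if the parabolic points are moreover uniformly bounded (§4.1).

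Benoist [B3] proved that the flow of a compact quotient is Anosov. Crampon and Marquis [CM2] proved uniform hyperbolicity on $\mathtt{NW}$ for geometrically finite manifolds with *asymptotically hyperbolic* cusps. This means that, in each cusp of the convex core, $F$ is comparable to the metric of an ellipsoid preserved by the cusp group. They showed that some hypothesis is needed, and asked whether theirs can always be achieved by changing $\Omega$ [CM2, Question 1].

Our first result identifies the right hypothesis. Near a point $p$, write $\partial\Omega$ as the graph of a function $f\ge0$ over its tangent hyperplane, with $p$ as origin. Put $\hat f(w)=\max(f(w),f(-w))$. For $0<\chi\le1$, we call $\partial\Omega$ *$\chi$-pinched* at $p$ if
$$A^{-1}\lambda^{2/\chi}\hat f(w)\le\hat f(\lambda w)\le A\lambda^{2/(2-\chi)}\hat f(w)\qquad(0<\lambda\le1,\ w\text{ small}).$$
Asymptotically hyperbolic cusps are $1$-pinched. We also use a condition on the singular values $\mu_0\ge\dots\ge\mu_n$:
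$$\frac{\mu_1}{\mu_0}(g)\le A\Big(\frac{\mu_n}{\mu_0}(g)\Big)^{\chi/2}\qquad(g\in\Gamma).\tag{$G_\chi$}$$
By a theorem of Zhu and Zimmer, every weakly geometrically finite group satisfies it for small $\chi$.

**Theorem 1.1 (§5).** *Let $\Gamma$ be weakly geometrically finite and $0<\chi\le1$. The following are equivalent:*

1. *the flow has rate $\chi$ above $C$;*
2. *$(C,d_\Omega)$ is Gromov-hyperbolic and the flow has rate $\chi$ on $\mathtt{NW}$;*
3. *$(C,d_\Omega)$ is Gromov-hyperbolic, $\partial\Omega$ is $\chi$-pinched at every parabolic point, and $(G_\chi)$ holds.*

*In particular, the flow of a geometrically finite quotient is uniformly hyperbolic on $\mathtt{NW}$ if and only if $\partial\Omega$ is $\chi$-pinched at the parabolic points for some $\chi>0$.*

We next allow the domain to change, and obtain hyperbolicity on the whole phase space.

**Theorem 1.2 (§6).** *For a weakly geometrically finite group $\Gamma$, the following are equivalent:*

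1. *$\Gamma$ preserves a round domain $\Omega'$ whose flow is uniformly hyperbolic on all of $H\Omega'$;*
2. *$\Gamma$ preserves a Gromov-hyperbolic domain;*
3. *for each maximal parabolic subgroup $P$ there is a constant $A$ such that*
$$\|uv\|\le A\max(\|u\|,\|v\|)\qquad(u,v\in P).\tag{U}$$

*These conditions hold if $\Gamma$ is geometrically finite, or if its parabolic subgroups are virtually cyclic.*

Corollary 6.3 determines exactly which rates can be obtained. The periodic orbits give the upper bound
$$\chi(\Gamma)=\inf_{\gamma\text{ hyperbolic}}\ 2\,\frac{\ln(\lambda_0/\lambda_1)(\gamma)}{\ln(\lambda_0/\lambda_n)(\gamma)}\le1,$$
where $\lambda_0\ge\dots\ge\lambda_n$ are the moduli of the eigenvalues. This is the number $\chi(Per)$ of [CM2].

**Theorem 1.3 (§6).** *Let $\Gamma$ be geometrically finite. It preserves a round domain $\Omega'$ with asymptotically hyperbolic cusps if and only if each maximal parabolic subgroup preserves an ellipsoid. This is always so when $\Gamma$ is irreducible. In that case $\Omega'$ can be chosen so that the flow has the optimal rate $\chi(\Gamma)$ on all of $H\Omega'$.*

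The condition on ellipsoids can fail for reducible groups [BM1], so it cannot be dropped.

**Corollary 1.4 (§7).** *An irreducible geometrically finite group preserves a round domain whose whole boundary is $\mathcal C^{1+\varepsilon(\Gamma)}$, where $\varepsilon(\Gamma)=\chi(\Gamma)/(2-\chi(\Gamma))$. No larger exponent is possible. If $\Omega/\Gamma$ has finite volume, then $\partial\Omega$ itself is $\mathcal C^{1+\varepsilon(\Gamma)}$.*

For compact quotients this is due to Guichard [G]. In finite volume, [CM2] gives the exponents below $\varepsilon(\Gamma)$.

One might hope that a suitable domain exists for every weakly geometrically finite group, at least on $\mathtt{NW}$. This is false.

**Proposition 1.5 (§8.2).** *There is a weakly geometrically finite group $\Gamma\simeq\mathbb Z^3*\mathbb Z^3$ such that no $\Gamma$-invariant round domain has a uniformly hyperbolic flow on $\mathtt{NW}$.*

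Contraction properties of relatively Anosov groups have been studied for auxiliary norms on flat bundles [CZZ, ZZ1] and in paracomplex hyperbolic space [WYZ]. We take from [CZZ, ZZ1] the idea of building norms adapted to each cusp. Here these norms must come from a convex set. Smoothing a convex set by cutting off caps goes back to [CLT, DGK] (see also [BM2]), and §6.4 gives a version with uniform curvature bounds.

Fléchelles [F] has characterised the holonomies of round cusps. Wang [W] has recently constructed a relatively Anosov group that is not Morse, a failure of uniformity related to Proposition 1.5.

**Plan.** Sections 2 and 3 express the contraction of the flow through singular values. Section 4 describes the cusps. Section 5 proves Theorem 1.1, and Section 6 constructs the new domains. Section 7 concerns the boundary and Section 8 gives examples.

## 2. Hilbert geometries

We write $a\lesssim b$ if $a\le Ab$ for a constant $A$ independent of the variables, and $a\asymp b$ if $a\lesssim b\lesssim a$. Throughout, $0<\chi\le1$ and $\delta=\chi/2$. The space $V=\mathbb R^{n+1}$ has a fixed Euclidean norm $|\cdot|$.

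### 2.1. Norms

Let $K\subset V$ be an open convex cone over a domain $\Omega$, and $K^*$ the set of linear forms positive on $K$. We write $x\le y$ if $y-x\in\overline K$. We use the same notation for subsets of $\overline\Omega$ and their lifts to $\overline K$. Automorphisms are lifted to maps of determinant $\pm1$ preserving $K$.

Each $x\in K$ defines a norm on $V$:
$$\|v\|_x=\inf\{\lambda>0:\lambda x\pm v\in K\}=\sup_{\phi\in K^*}\frac{|\phi(v)|}{\phi(x)}.$$
We have the classical formulas
$$\|v\|_y\le\|x\|_y\|v\|_x,\qquad e^{2d_\Omega(x,y)}=\|x\|_y\|y\|_x,\qquad F(x,v)=\inf_{s}\|v+sx\|_x.\tag{2.1}$$
Thus $d_\Omega(x,y)\le r$ if and only if suitable lifts satisfy $e^{-r}x\le y\le e^rx$. It follows that uniform neighbourhoods of convex sets are convex. The first formula also gives $|go|\asymp\|g\|$ for automorphisms $g$, where $o\in K$ is fixed.

### 2.2. Singular value gaps

For an isomorphism $T$ between normed spaces of dimension $n+1$, put
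$$\kappa(T)=\|T\|\|T^{-1}\|,\qquad\theta(T)=\min_{\operatorname{rk}T'\le1}\|T-T'\|/\|T\|.$$
Uniformly equivalent norms give comparable values. By John's theorem we may therefore compute with Euclidean norms. For these, $\kappa=\mu_0/\mu_n$ and $\theta=\mu_1/\mu_0=\|\wedge^2T\|/\|T\|^2$.

A family of maps is *$\chi$-regular* if $\theta\lesssim\kappa^{-\delta}$. Since $\kappa(T)$ and $\|\wedge^2T\|$ are submultiplicative, we have the following.

**Lemma 2.1.** *Products of boundedly many $\chi$-regular maps are $\chi$-regular, provided $\|T_1\cdots T_k\|\gtrsim\|T_1\|\cdots\|T_k\|$.*

Let $\theta(x,y)$ be the value of $\theta$ on the identity $(V,\|\cdot\|_x)\to(V,\|\cdot\|_y)$, a map of norm $\|x\|_y$. A subset of $\Omega$ is *$\chi$-regular* if
$$\theta(x,y)\lesssim e^{-\chi d_\Omega(x,y)}$$
for all $x,y$ in it. This property passes to bounded neighbourhoods. Condition $(G_\chi)$ says exactly that an orbit of $\Gamma$ is $\chi$-regular.

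### 2.3. The characteristic function

Benzécri's theorem [Bz] says that $\mathrm{PGL}(V)$ acts cocompactly on the space of pointed domains. We apply it to a power of Vinberg's characteristic function,
$$\omega(x)=\Big(\int_{K^*}e^{-\phi(x)}d\phi\Big)^{-1/(n+1)}.$$
This function is smooth, increasing, homogeneous of degree one and invariant under automorphisms. Its Hessian is negative definite modulo the radial direction. By compactness, whenever $\omega(x)=1$,
$$|D\omega(x)v|\lesssim\|v\|_x,\qquad-D^2\omega(x)(v,v)\asymp F(x,v)^2,\qquad\operatorname{vol}\{\phi\in V^*:\|\phi\|_x\le1\}\asymp1.\tag{2.2}$$
Here $\|\phi\|_x$ is the dual norm. For such $x$, the set $\{\phi\in K^*:\phi(x)\le t\}$ has volume $t^{n+1}/(n+1)!$.

## 3. The geodesic flow

### 3.1. Coordinates along a chord

Let $(b,a)$ be a chord of a domain. Choose $a^*,b^*\in K^*$ vanishing at $a,b$ respectively, with $a^*(b)=b^*(a)=1$. Put
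$$W=\ker a^*\cap\ker b^*,\qquad x_R=b+Ra.$$
For $R\le S$ we have $\|x_R\|_{x_S}=1$ and $\|x_S\|_{x_R}=S/R$.

Write $v=\beta b+w+\alpha a$ with $w\in W$. Testing against $a^*$ and $b^*$ shows that $|\beta|$ and $|\alpha|/R$ are at most $\|v\|_{x_R}$. Hence, with universal constants,
$$\|v\|_{x_R}\asymp|\beta|+\|w\|_{x_R}+|\alpha|/R.\tag{3.1}$$
If $a$ is a $\mathcal C^1$ point, the tangent cone at $a$ is a half-space, so
$$\lim_{R\to\infty}\|v\|_{x_R}=0\qquad(v\in\ker a^*).\tag{3.2}$$
In particular, all rays ending at $a$ are then asymptotic.

**Lemma 3.1.** *A family of segments is uniformly $\chi$-regular if and only if, along them,*
$$(R/S)^{1-\delta}\|w\|_{x_R}\lesssim\|w\|_{x_S}\lesssim(R/S)^{\delta}\|w\|_{x_R}\qquad(R\le S,\ w\in W).\tag{3.3}$$
*In a round domain, this holds if and only if the flow has rate $\chi$ along these segments.*

*Proof.* In the splitting (3.1), the identity from $x_R$ to $x_S$ multiplies lengths by $1$ on $b$ and by $R/S$ on $a$. On $W$ it multiplies them by factors between these two. Therefore
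$$\theta(x_R,x_S)\asymp\max_w\frac{\|w\|_{x_S}}{\|w\|_{x_R}},\qquad\theta(x_S,x_R)\asymp\max_w\frac{R\|w\|_{x_R}}{S\|w\|_{x_S}}.$$
This proves the first claim.

In a round domain, (3.2) shows that the horospheres at $a$ are the sets $\{\xi+Ra:\xi\in\partial K,\ a^*(\xi)=1\}$. The flow towards $a$ multiplies $R$ by $e^{2t}$. The orbit of a stable vector thus projects to a constant vector $w\in W$ based at $x_R$. Since $a^*(w)=0$, we have $F(x_R,w)\asymp\|w\|_{x_R}$. So the stable estimate is the right half of (3.3). Reversing the chord gives the unstable estimate and the left half. ∎

### 3.2. The shape of the boundary

**Lemma 3.2.** *A $\chi$-regular convex subset of a domain is Gromov-hyperbolic. A $\chi$-regular domain is round.*

*Proof.* Suppose that a ray ending at $a$ is $\chi$-regular. If $\phi\in K^*$ vanishes at $a$, then $|\phi(w)|\le\phi(b)\|w\|_{x_R}\to0$ for $w\in W$. So $a$ is a $\mathcal C^1$ point. If $a\pm v\in\overline K$, then $R\|v\|_{x_R}\le1$, and (3.1) and (3.3) force $v\in\mathbb Ra$. So $a$ is extreme. This proves the second claim.

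Suppose the straight triangles of a regular convex set are not uniformly thin. Take points $m_k\in[x_ky_k]$ whose distance to $[x_kz_k]\cup[y_kz_k]$ tends to infinity. Normalise the domain at $m_k$ by Benzécri's theorem and pass to a limit.

In the limit, $[xz]$ and $[yz]$ lie in the boundary, while $m\in[xy]$ does not. One of these two segments is therefore nontrivial. The ray from $m$ to its midpoint is $\chi$-regular, by continuity of the norms. Its endpoint is not extreme, a contradiction. ∎

**Lemma 3.3.** *The boundary of a round domain is $\chi$-pinched at $a$ if and only if a ray ending at $a$ is $\chi$-regular. In particular, pinching does not depend on the chart.*

*Proof.* First use the chart $(w,s)\mapsto a+w+sb$. There, for small $w$, the equality $\hat f(w)=1/R$ is equivalent to $\|w\|_{x_R}=1/R$. If also $\hat f(\lambda w)=1/S$, then $\|w\|_{x_S}/\|w\|_{x_R}=R/(\lambda S)$. So (3.3) becomes $\lambda^{1/\delta}\lesssim R/S\lesssim\lambda^{1/(1-\delta)}$, which is the pinching condition.

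Up to scaling, another chart changes $b$ by an element of $\ker a^*$, and changes $w$ to $w+\alpha a$ with $|\alpha|\lesssim|w|$. By (3.1), (3.2) and the bound $\|w\|_{x_R}\gtrsim|w|/R$, both changes affect (3.3) only by bounded factors for large $R$. ∎

## 4. Geometrically finite groups

**In Sections 4 to 7, $\Omega$ is round and $\Gamma$ is weakly geometrically finite.** We fix $o\in C$.

### 4.1. Known results

A point $\xi\in\Lambda$ is *conical* if there are $g_k\in\Gamma$ and $\eta\ne\eta'$ such that $g_k\xi\to\eta$ and $g_k\zeta\to\eta'$ for every other $\zeta\in\Lambda$.

A parabolic point $p$, with stabiliser $P$, is *bounded* if $P$ acts cocompactly on $\Lambda\smallsetminus\{p\}$. It is *uniformly bounded* if $P$ acts cocompactly on the closure of the set of lines joining $p$ to $C$. The closure is taken among the lines through $p$ that are not tangent to $\partial\Omega$.

**Fact 4.1.**

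- (a) Let $g_k$ be automorphisms of a round domain with $g_ko\to\xi$ and $g_k^{-1}o\to\eta$ in the boundary. Then $g_k/\|g_k\|$ tends to a rank-one map with image $\xi$, whose kernel is the tangent hyperplane at $\eta$. This is the standard convergence property.
- (b) There are finitely many orbits of parabolic points, and no parabolic point is conical [T].
- (c) The eigenvalues of non-hyperbolic elements have modulus one. A parabolic subgroup is cocompact in its Zariski closure. This closure is a semidirect product of a compact group and a normal unipotent group [ZZ1, Theorem 8.1].
- (d) The group $\Gamma$ is relatively Anosov [ZZ2], and hence satisfies $(G_\chi)$ for some $\chi>0$ [ZZ1, Theorem 1.7].
- (e) If $\Gamma$ is irreducible, there is a finite set $\Sigma\subset\Gamma$ with the following property. For each $g\in\Gamma$, some $s\in\Sigma$ satisfies $\mu_j(g)\asymp\lambda_j(gs)$ for all $j$ ([AMS, B1]; see [GGKW, Theorem 4.12]).
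- (f) If $\Gamma$ is geometrically finite, then $(C,d_\Omega)$ is Gromov-hyperbolic. If it is also irreducible, each parabolic subgroup preserves an ellipsoid. Neither notion of geometrical finiteness depends on the invariant round domain ([CM1, BM1]; see [BM2, §1]).

By (c) and (e), an irreducible $\Gamma$ satisfies $(G_\chi)$ for $\chi=\chi(\Gamma)$. This number is positive, by (d) applied to powers.

If $\xi$ is conical, (a) applied to $g_k^{-1}$ gives $|\xi|\asymp\|g_k^{-1}\|\,|g_k\xi|$. Hence
$$\inf_{g\in\Gamma}|g\xi|=0\qquad(\xi\text{ conical}).\tag{4.1}$$

### 4.2. Coordinates in the cusps

Let $p_1,\dots,p_l$ represent the orbits of parabolic points, with stabilisers $P_i$. Choose $b_i\in\Lambda\smallsetminus\{p_i\}$ and use the coordinates of §3.1 on the chord $(b_i,p_i)$. By (c), $P_i$ fixes the vector $p_i$ and the form $p_i^*$. For $R\ge1$, put
$$x_{i,R}=b_i+Rp_i,\qquad\ell_{i,R}=p_i^*+b_i^*/R,\qquad Y_i=\{ux_{i,R}:u\in P_i,\ R\ge1\}.$$
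We drop the index when only one cusp is involved.

On $\overline K$ we have $p^*+b^*\asymp|\cdot|$, and so $\ell_R\asymp p^*+|\cdot|/R$. For $u\in P$ this gives
$$|ux_S|\asymp\|u\|+S,\qquad\ell_R(ux_S)\asymp\max(R,S,\|u\|)/R.\tag{4.2}$$
In particular, the closure of $Y_i$ in $\overline\Omega$ is $Y_i\cup\{p_i\}$.

**Lemma 4.2.** *Every $g\in\Gamma$ with $gp_j\ne p_i$ can be written $g=uhu'$, with $u\in P_i$ and $u'\in P_j$, so that*
$$\ell_{i,R}(gx_{j,S})\asymp(1+\|u\|/R)\,\|h\|\,(\|u'\|+S)\qquad(R,S\ge1).$$

*Proof.* We first show that some compact set $D_j\subset\overline\Omega\smallsetminus\{p_j\}$ meets every $P_j$-orbit in $\Gamma o$. Otherwise there are $\gamma_k\in\Gamma$ such that $u_k\gamma_ko\to p_j$ for every choice of $u_k\in P_j$. We may assume $\gamma_k^{-1}p_j\to\eta$.

Take $\xi\in\Lambda\smallsetminus\{\eta\}$. Choose $u_k$ so that $g_k=u_k\gamma_k$ sends $\xi$ into a fixed compact subset of $\Lambda\smallsetminus\{p_j\}$. By (a), $g_k^{-1}o\to\xi$, so $g_k^{-1}$ tends to $\xi$ on $\Lambda\smallsetminus\{p_j\}$. But $g_k^{-1}p_j\to\eta$. Thus $p_j$ is conical, contrary to (b).

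Call $h$ *reduced* if $h^{-1}o\in D_j$. Each coset $gP_j$ contains a reduced element. By (a), no limit of the maps $h/\|h\|$, with $h$ reduced, vanishes at a point of $\overline{Y_j}$. Hence $|hy|\asymp\|h\||y|$ on $Y_j$, and the projective diameter of $hY_j$ tends to $0$ as $h\to\infty$.

Choose $u\in P_i$ so that $u^{-1}gp_j$ lies in a fixed compact subset of $\Lambda\smallsetminus\{p_i\}$. Write $u^{-1}g=hu'$ with $h$ reduced. None of the sets $h\overline{Y_j}$ so obtained contains $p_i$, and all but finitely many are small. They therefore lie in one compact subset of $\overline\Omega\smallsetminus\{p_i\}$. On that subset, $p_i^*(z)\asymp|z|$ and, by (a), $|uz|\asymp\|u\||z|$. Apply this to $z=hu'x_{j,S}$. ∎

### 4.3. Scales

**Definition 4.3.** A *$\chi$-scale* at $p$ is a family $(N_R)_{R\ge1}$ of norms on $V$ such that:

- (S1) $N_R(\beta b+w+\alpha p)\asymp|\beta|+N_R(w)+|\alpha|/R$ for $w\in W$;
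- (S2) $(R/S)^{1-\delta}N_R(w)\lesssim N_S(w)\lesssim(R/S)^\delta N_R(w)$ for $w\in W$ and $R\le S$;
- (S3) $N_R(uv)\lesssim N_R(v)$ for $v\in V$ and $u\in P$ with $\|u\|\le R$.

The norms $\|\cdot\|_{x_R}$ always satisfy (S1). By Lemmas 3.1 and 3.3, they satisfy (S2) exactly when $\partial\Omega$ is $\chi$-pinched at $p$.

**Lemma 4.4.** *If $(C,d_\Omega)$ is Gromov-hyperbolic, the norms $\|\cdot\|_{x_R}$ satisfy (S3), and $P$ satisfies (U).*

*Proof.* The triangle $(x_1,ux_1,p)$ is thin. So some convex combination $m$ of $x_1$ and $ux_1$ is at bounded distance from points $x_T$ and $ux_S$. The form $p^*$ equals $1$ on these three vectors, so each is at most a bounded multiple of the others.

It follows that $T\asymp|m|\lesssim\|u\|$ and $\|ub\|_{x_T}\le\|ux_S\|_{x_T}\lesssim1$. For $R\ge\|u\|$ we get $\|ux_R\|_{x_R}\lesssim1$, which gives (S3) by (2.1). Finally, if $\|u\|,\|v\|\le R$, then $\|uv\|\lesssim|uvx_R|\lesssim R$. ∎

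**Lemma 4.5.** *Suppose a $\chi$-scale is given at each $p_i$. For $g\in\Gamma$, the map*
$$g:(V,N_{j,S})\longrightarrow(V,N_{i,R})$$
*has norm $\asymp\ell_{i,R}(gx_{j,S})$. If $(G_\chi)$ holds, these maps form a $\chi$-regular family.*

*Proof.* By (S1), $|\ell_R|\lesssim N_R$ and $N_S(x_S)\asymp1$. This gives the lower bound on the norm.

Suppose $gp_j=p_i$, so that $i=j$ and $g\in P_i$. Put $T=\max(R,S,\|g\|)$ and factor the map as
$$(V,N_S)\xrightarrow{\rm id}(V,N_T)\xrightarrow{g}(V,N_T)\xrightarrow{\rm id}(V,N_R).$$
The outer maps have norms $\asymp1$ and $\asymp T/R$. They are $\chi$-regular by (S1) and (S2), as in Lemma 3.1. The middle map has bounded norm and determinant $\pm1$, hence bounded inverse. By (4.2), the product of the three norms matches the lower bound, so Lemma 2.1 applies.

Otherwise, use Lemma 4.2 and the factorisation
$$(V,N_{j,S})\xrightarrow{u'}(V,N_{j,1})\xrightarrow{h}(V,N_{i,1})\xrightarrow{u}(V,N_{i,R}).$$
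The outer maps have just been treated. The middle one has norm $\asymp\|h\|$ and is $\chi$-regular under $(G_\chi)$. Again the product of the norms matches the lower bound. ∎

In particular $N_{i,R}\lesssim\ell_{i,R}$ on the orbit of $x_{1,1}$. Passing to limits and sums, we obtain
$$N_{i,R}(z)\lesssim\ell_{i,R}(z)\qquad(z\in C).\tag{4.3}$$

## 5. Uniform hyperbolicity of the geodesic flow

We state the main step for a second domain, so that it can be used again in Section 6.

**Proposition 5.1.** *Let $\Omega'$ be a $\Gamma$-invariant domain, not necessarily round, whose cone $K'$ contains the cone over $C$. Suppose that its norms $\|\cdot\|'_{x_{i,R}}$ form a $\chi$-scale at each $p_i$, and that $(G_\chi)$ holds. Then $C$ is $\chi$-regular in $\Omega'$.*

*Proof of Theorem 1.1.* By Lemma 3.1, condition (1) says that $C$ is $\chi$-regular. It implies (2) by Lemma 3.2. Condition (3) implies (1) by Lemma 4.4 and Proposition 5.1.

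Assume (2). The chords $(b_i,p_i)$ lie in $\mathtt{NW}$, so Lemma 3.3 gives the pinching. For $(G_\chi)$, it suffices to show that $o$ and $go$ are uniformly close to a common chord with ends in $\Lambda$.

If this failed along a sequence $g_k$, we could assume $g_k^{\pm1}o\to\xi^\pm$. Take $\xi\ne\xi^+$ and $\eta\ne\xi^-$ in $\Lambda$. The chords $(\xi,g_k\eta)$ tend to $(\xi,\xi^+)$, and their images under $g_k^{-1}$ tend to $(\xi^-,\eta)$. So they stay at bounded distance from both $o$ and $g_ko$, a contradiction.

The last assertion of the theorem follows from Fact 4.1(d) and (f). ∎

*Proof of Proposition 5.1.* The set $Y=\Gamma o\cup\bigcup_i\Gamma Y_i$ is $\chi$-regular in $\Omega'$, by Lemma 4.5 and $(G_\chi)$. We show that $C$ lies in a bounded neighbourhood of $Y$.

Suppose $z_k\in C$ and $d_{\Omega'}(z_k,Y)\to\infty$. Translate $z_k$ so that $|gz_k|\ge|z_k|$ for all $g\in\Gamma$. A subsequence converges projectively to a point of $\Lambda$, which is parabolic by (4.1). After a further fixed translation, this point is some $p=p_i$, and $|gz_k|\gtrsim|z_k|$ for all $g$. Normalise so that $p^*(z_k)=1$. Then $\inf_{u\in P}|uz_k|\to\infty$.

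By Carathéodory's theorem, $z=z_k$ is a sum of at most $n+1$ vectors over $\Lambda$. One of them, $\xi$, satisfies $1/(n+1)\le p^*(\xi)\le1$. Translating by $P$, we may assume that $\xi+p$ stays in a compact subset of $K'$. Put $R=|z|$, which tends to infinity. By (4.3), $\|z\|'_{x_R}\lesssim1$. Hence
$$z=b+w+\alpha p,\qquad\alpha\asymp R,\qquad\|w\|'_{x_R}\lesssim1.$$

Let $\phi\in K'^*$ satisfy $\phi(x_R)=1$, and suppose that $\epsilon=\phi(z)+1/R$ is at most $1$. Then $\phi(b)\lesssim\phi(\xi+p)\le\epsilon$. Applying (S2) between $\epsilon R$ and $R$ gives
$$|\phi(w)|\le\phi(x_{\epsilon R})\,\|w\|'_{x_{\epsilon R}}\lesssim\epsilon\cdot\epsilon^{\delta-1}=\epsilon^\delta.$$
Consequently
$$1=\phi(b)+R\phi(p)\lesssim\epsilon+\alpha\phi(p)\le\epsilon+\phi(z)+|\phi(w)|\lesssim\epsilon^\delta.$$
So, for large $k$, $\phi(z)$ is bounded below uniformly in $\phi$. This means $\|x_R\|'_z\lesssim1$. By (2.1), $d_{\Omega'}(z,x_R)$ is bounded, a contradiction. ∎

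## 6. Changing the convex set

### 6.1. Statements and consequences

Every choice of scales can be realised by a domain.

**Theorem 6.1.** *Suppose that $(G_\chi)$ holds and that a $\chi$-scale $N_{i,R}$ is given at each $p_i$. Then $\Gamma$ preserves a round, Gromov-hyperbolic domain $\Omega'\supset C$ whose flow has rate $\chi$ on all of $H\Omega'$, and for which $\|\cdot\|'_{x_{i,R}}\asymp N_{i,R}$.*

The existence of a scale is a property of the matrices of $P$. Put $\pi v=v-b^*(v)p$ and $\pi'v=v-p^*(v)b$. Let
$$\mathcal A=\{\pi\}\cup\{k-1:k\in P,\ k\ne1\},\qquad\mathcal B=\{\pi'\}\cup\{h-1:h\in P,\ h\ne1\}.$$
Maps in $\mathcal A$ vanish at $p$, and maps in $\mathcal B$ take values in $\ker p^*$. By discreteness, $\|h-1\|\asymp\|h\|$ for $h\ne1$. Consider the condition
$$\|AuB\|\lesssim\|A\|^\delta\|B\|^\delta\big(\|A\|+\|u\|+\|B\|\big)^{1-2\delta}\qquad(A\in\mathcal A,\ u\in P,\ B\in\mathcal B).\tag{$P_\chi$}$$

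**Proposition 6.2.** *There is a $\chi$-scale at $p$ if and only if $(P_\chi)$ holds. Condition $(P_\chi)$ holds for some $\chi>0$ if and only if (U) holds.*

Before proving these two statements, we draw the consequences.

**Corollary 6.3.** *The group $\Gamma$ preserves a round domain whose flow has rate $\chi$ everywhere if and only if $(G_\chi)$ holds and each $P_i$ satisfies $(P_\chi)$.*

*Proof.* Sufficiency follows from Proposition 6.2 and Theorem 6.1. Conversely, apply Theorem 1.1 and Lemma 4.4 to such a domain. They give $(G_\chi)$ and show that its norms form $\chi$-scales. ∎

*Proof of Theorem 1.2.* Lemmas 3.1 and 3.2 give (1)⇒(2). A Gromov-hyperbolic domain is round [B2], so Lemma 4.4 gives (2)⇒(3). Fact 4.1(d), Proposition 6.2 and Theorem 6.1 give (3)⇒(1).

If $\Gamma$ is geometrically finite, (U) follows from Fact 4.1(f) and Lemma 4.4. If $\langle u\rangle$ has finite index in $P$, the Jordan form gives $\|u^k\|\asymp(1+|k|)^m$ for some $m$, and (U) follows. ∎

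*Proof of Theorem 1.3.* The condition is necessary by definition. Suppose that $P$ preserves an ellipsoid $E=\{Q>0\}$. By Fact 4.1(a), $E$ is tangent to $\ker p^*$ at $p$. Replacing $Q$ by $Q+t(p^*)^2$ with $t$ large, we may assume $x_1\in E$.

For $E$ we have $\hat f(w)\asymp|w|^2$. The computation in Lemma 3.3 gives
$$\|\beta b+w+\alpha p\|^E_{x_R}\asymp|\beta|+|w|R^{-1/2}+|\alpha|/R.$$
The proof of Lemma 4.4 applies in $E$. So these norms form a $1$-scale, and hence a $\chi$-scale for every $\chi\le1$. Apply Theorem 6.1 with any $\chi$ satisfying $(G_\chi)$. If $\Gamma$ is irreducible, the ellipsoids exist and we may take $\chi=\chi(\Gamma)$, by §4.1.

It remains to compare the metrics. Since $p$ is uniformly bounded, every point of $C$ has the form $u(x_R+w)$, with $u\in P$, $R\ge0$ and $w$ in a bounded subset of $W$. If the point lies in a small horoball at $p$, then $R$ is large. By (3.2), $w$ is then small at $x_R$ for the norms of both $E$ and $\Omega'$. The point therefore lies in $E$, and the two norms at that point are comparable. By (2.1), so are the two Finsler metrics. ∎

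### 6.2. Proof of Proposition 6.2

*A scale gives $(P_\chi)$.* Put $r=1+\|A\|$, $s=1+\|B\|$ and $T=r+s+\|u\|$. Let $|v|\le1$. By (S3), $N_s(Bv)\lesssim1$. Since $Bv\in\ker p^*$, we get $N_T(Bv)\lesssim(s/T)^\delta$. The vector $w=\pi uBv\in W$ satisfies the same bound. Hence
$$|AuBv|=|Aw|\lesssim rN_r(Aw)\lesssim rN_r(w)\lesssim r(T/r)^{1-\delta}(s/T)^\delta,$$
which is $(P_\chi)$.

*Condition $(P_\chi)$ gives (U) and a scale.* Taking $u=1$ and expanding $(k-1)(h-1)$ gives (U). For $w\in\ker p^*$, define
$$\nu_R(w)=\sup_{A\in\mathcal A,\ u\in P}\frac{|Auw|}{\|A\|^\delta R^\delta(\|A\|+\|u\|+R)^{1-2\delta}}.$$
This is finite because $w=\pi'w$. It is a seminorm with kernel $\mathbb Rp$. Put
$$N_R(\beta b+w+\alpha p)=|\beta|+\nu_R(w)+|\alpha|/R.$$
Property (S1) is clear. Property (S2) holds because $R^\delta\nu_R$ is nonincreasing and $R^{1-\delta}\nu_R$ is nondecreasing.

For (S3), let $h\in P\smallsetminus\{1\}$ with $\|h\|\le R$. We check the three summands of $V$.

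- The vector $p$ is fixed by $h$.
- We have $\nu_R((h-1)b)\lesssim1$ by $(P_\chi)$, and $|b^*(hb)|\lesssim R$. So $N_R(hb)\lesssim1$.
- For $w\in W$, we have $\nu_R(hw)\lesssim\nu_R(w)$ by (U). Also $|b^*(hw)|=|b^*((h-1)w)|\lesssim R\nu_R(w)$.

*Condition (U) gives $(P_\chi)$ for some $\chi$.* Let $G$ be the Zariski closure of $P$. It fixes $p$ and $p^*$. By cocompactness, (U) holds in $G$. Iterating it gives $\|g^m\|\lesssim m^c\|g\|$ for $m\ge1$ and some $c\ge1$.

By Fact 4.1(a) and cocompactness, the function
$$T\longmapsto\sup\{\|\pi g\|+\|g\pi'\|:g\in G,\ \|g\|\le T\}$$
is $o(T)$. It is semialgebraic, so it is $O(T^{1-\tau})$ for some $0<\tau\le1/c$.

Let $u,g\in G$, with $g$ unipotent and $\|u\|,\|g\|\lesssim T$. Put $M=\lceil(T/\|g\|)^\tau\rceil$. The polynomial $m\mapsto ug^m$ has degree at most $n$, and it is $O(T)$ at $m=0,M,\dots,nM$. By Lagrange interpolation, its derivative is $O(T/M)$ on $[0,M]$. Hence
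$$\|u(g-1)\|\lesssim T^{1-\tau}\|g\|^\tau.$$
Any $h\in P$ can be written $h=gk$, with $g$ unipotent and $k$ in the compact factor of $G$. Then $u(h-1)=ug\pi'(k-1)+u(g-1)$. It follows that $\|uB\|\lesssim T^{1-\tau}\|B\|^\tau$ whenever $B\in\mathcal B$ and $\|u\|,\|B\|\lesssim T$.

Now put $T=\|A\|+\|u\|+\|B\|$. Expanding $A$ and using (U), we get $\|AuB\|\lesssim T^{1-\tau}\|B\|^\tau$. Exchanging left and right gives $\|AuB\|\lesssim T^{1-\tau}\|A\|^\tau$. The geometric mean of these two bounds is $(P_\tau)$. ∎

### 6.3. A first domain with the prescribed norms

**Lemma 6.4.** *Given $\chi$-scales $N_{i,R}$, there is a $\Gamma$-invariant domain $\Omega_1$ whose cone $K_1$ contains the cone over $C$, and whose norm at $x_{i,R}$ is comparable to $N_{i,R}$.*

*Proof.* If there is no cusp, take $\Omega_1=\Omega$. Otherwise, for $\iota=(g,i,R)$, put $N^\iota=N_{i,R}\circ g$ and $\ell^\iota=\ell_{i,R}\circ g\in K^*$. By (4.3), there is a constant $A$ with $N^\iota\le A\ell^\iota$ on $C$. Let $K_1$ be the interior of
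$$\{z:N^\iota(z)\le2A\ell^\iota(z)\text{ for all }\iota\}.$$
This set is an invariant closed convex cone containing no line.

Since $|\ell^\iota|\lesssim N^\iota$, there is $c>0$ with the following property. If $z\in C$ and $N^\iota(v)\le c\,\ell^\iota(z)$ for all $\iota$, then $z+v$ belongs to this cone.

By Lemma 4.5, $N^\iota(v)\lesssim\ell^\iota(x_{j,S})N_{j,S}(v)$. So $K_1$ contains an $N_{j,S}$-ball of uniform radius about $x_{j,S}$. Any $z\in C$ dominates a positive multiple of $x_{1,1}$ in the order of $K$, so the same estimate shows that $z\in K_1$.

Conversely, if $x_R\pm v\in K_1$, then
$$2N_R(v)\le N_R(x_R+v)+N_R(x_R-v)\le4A\ell_R(x_R)=8A.$$
The two norms are therefore comparable. ∎

By Proposition 5.1, $C$ is $\chi$-regular in $\Omega_1$. Theorem 6.1 now follows from Lemmas 3.1 and 3.2 and the next proposition.

### 6.4. Uniform smoothing

**Proposition 6.5.** *Let $C$ be a nonempty $\chi$-regular convex subset of a domain $\Omega_1$. Let $C_r$ denote its open $r$-neighbourhood in $\Omega_1$. There is a $\chi$-regular domain $\Omega'$ with $C_{1/2}\subset\Omega'\subset C_1$, invariant under every automorphism of $\Omega_1$ that preserves $C$. The norms of $\Omega'$ and $\Omega_1$ are uniformly comparable on $C_{1/4}$.*

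*Proof.* Distances, norms and the function $\omega$ refer to $\Omega_1$ unless primed.

**Step 1: there is $L$ such that every segment in $C_4$ of length at least $L$ meets $C_{1/4}$.**

Let $x,y$ be within distance $4$ of $x_0,y_0\in C$, and put $D=d(x_0,y_0)$. Choose lifts with $\|x_0\|_{y_0}=\|y_0\|_{x_0}=e^D$ and $e^{-4}x_0\le x\le e^4x_0$, and likewise for $y$. The point $m=x_0+y_0\in C$ satisfies $d(x_0,m)=D/2$ and $\frac12\le\|x_0\|_m\le1$.

By regularity, there is a map $T$ of rank at most one with $\|v-Tv\|_m\le\epsilon\|v\|_{x_0}$, where $\epsilon\to0$ as $D\to\infty$. For large $D$ we have $Tx=\lambda Tx_0$ with $|\lambda|\lesssim1$. Hence $\|x-\lambda x_0\|_m\lesssim\epsilon$. Since $x\ge e^{-4}x_0$, it follows that $\lambda\gtrsim1$.

Similarly, $\|y-\lambda'y_0\|_m\lesssim\epsilon$ with $\lambda'\gtrsim1$. The point $x/\lambda+y/\lambda'$ of the segment is thus at distance $O(\epsilon)$ from $m$.

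**Step 2: a defining function.** Put
$$\Phi=\{\phi\in V^*:\phi\le0\text{ on }C_{1/2},\ \phi\le\omega\text{ on }C_4\},\qquad I(x)=\int_\Phi\max(\phi(x),0)^3\,d\phi.$$

Let $x\in C_3$ with $\omega(x)=1$. If $\|v\|_x\le\frac12$, then $x+v\in C_4$ and $\omega(x+v)\le\frac32$. So every $\phi\in\Phi$ with $\phi(x)\ge0$ satisfies $\|\phi\|_x\le3$. By (2.2), $I$ is $\mathcal C^2$ on $C_3$. Its value and first two derivatives at $x$ are uniformly bounded with respect to $\|\cdot\|_x$.

Suppose in addition that $x\notin C_1$. Separate $C_{1/2}$ from the ball $B(x,\frac12)$ by a form $\phi_0$ with $\phi_0(x)=1$. Positivity on that ball gives $\|\phi_0\|_x\le3$.

If $y\in C_4$ and $\phi_0(y)>0$, then $[xy]$ misses $C_{1/2}$. By Step 1, $d(x,y)\le L$, and so
$$\phi_0(y)\le3\|y\|_x\le3e^{2L}/\|x\|_y\le3e^{2L}\omega(y).$$
With $c=e^{-2L}/3$, we get $c\phi_0-\psi\in\Phi$ for every $\psi\in K_1^*$. Integrating over $\{\psi(x)\le c/2\}$ gives
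$$I(x)\ge\eta:=(c/2)^{n+4}/(n+1)!.$$

On $C_3$, define
$$f=\eta\omega-I/\omega^2,\qquad\Omega'=\{f>0\}.$$
The function $(s,t)\mapsto\max(s,0)^3/t^2$ is convex and nonincreasing in $t>0$. Since $\omega$ is concave, $I/\omega^2$ is convex. Thus $f$ is concave and $\Omega'$ is an invariant domain with $C_{1/2}\subset\Omega'\subset C_1$. The comparison of norms on $C_{1/4}$ follows from these inclusions.

**Step 3: segments of $\Omega'$ that are short in $\Omega_1$ are uniformly $1$-regular in $\Omega'$.**

Let $x\in\Omega'$ with $\omega(x)=1$. By Benzécri's theorem, there is an affine hyperplane through $x$, with a Euclidean structure, in which $\Omega_1$ lies between two balls of fixed radii centred at $x$. By (2.2) and Step 2, on a smaller ball $B$ of fixed radius,
$$|f|,\ |Df|\lesssim1,\qquad-D^2f\asymp\mathrm{Id}.$$

Let $z\in\Omega'\cap\frac12B$, let $e$ be a unit vector, and put $m=|Df(z)e|+\sqrt{f(z)}$. By Taylor's formula, the chord of $\Omega'$ through $z$ in direction $e$ has its ends at distances $\asymp m$ and $\asymp f(z)/m$ from $z$. This remains true for an end outside $B$, since both quantities being compared are then $\asymp1$. The chord therefore has length $\ell\asymp m$, and
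$$F'(z,v)\asymp\frac{|Df(z)v|}{f(z)}+\frac{|v|}{\sqrt{f(z)}}.$$

Use the coordinates of §3.1 on this chord, with its ends $a,b$ in the hyperplane. Then $z=x_R/(1+R)$ and $f(z)\asymp|za||zb|=\ell^2R/(1+R)^2$. Given $w\in W$, let $v\perp e$ be the vector of the chart equal to $w$ modulo $a$ and $b$. By (2.1) and (3.1),
$$\|w\|'_z\asymp\inf_sF'(z,v+se)\asymp\frac1{\sqrt{f(z)}}\Big(|v|+\frac{|Df(z)v|}{\ell}\Big).$$
Along the chord, within $\frac12B$, the quantity $Df(z)v$ varies by $O(\ell|v|)$. The bracket is therefore constant up to a bounded factor. So is $\sqrt R\,\|w\|'_{x_R}$. This is (3.3) with $\delta=\frac12$.

**Step 4: conclusion.**

Since $C_{1/4}$ is convex, any segment of $\Omega'$ splits into at most three pieces: one in the closure of $C_{1/4}$, and two that miss $C_{1/4}$. The first is $\chi$-regular in $\Omega'$, by the comparison of norms. By Step 1, the others have $\Omega_1$-length at most $L$. They split into boundedly many pieces to which Step 3 applies.

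The operator norms $\|x\|'_y$ are exactly multiplicative along a segment. Lemma 2.1 therefore shows that $\Omega'$ is $\chi$-regular. ∎

## 7. Regularity of the boundary

*Proof of Corollary 1.4.* Take $\Omega'$ from Theorem 1.3, with $\chi=\chi(\Gamma)$. For each $a\in\partial\Omega'$, use the chord with $x_1=o$. The corresponding charts form a compact family, and (3.3) gives $\|w\|'_{x_S}\lesssim S^{-\delta}|w|$ uniformly in $a$. Taking $S=1/\hat f(w)$, as in Lemma 3.3, we obtain
$$\hat f(w)\lesssim|w|^{1/(1-\delta)}=|w|^{1+\varepsilon(\Gamma)}$$
uniformly in $a$. This is the required regularity.

For any invariant round domain, $\varepsilon(\Gamma)$ is the infimum of the exponents at attracting fixed points [CM2, §7]. So no larger exponent is possible.

If $\Omega/\Gamma$ has finite volume, then $\Gamma$ is geometrically finite and $\Lambda=\partial\Omega$ [CM1]. By Fact 4.1(a), an invariant subspace either contains $\Lambda$ or lies in every tangent hyperplane. So $\Gamma$ is irreducible. Finally, $\Omega'\supset C=\Omega$ and $\partial\Omega'\supset\Lambda$, which forces $\Omega'=\Omega$. ∎

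## 8. Some examples

### 8.1. Every rate occurs

Let $\Gamma$ be a non-uniform lattice of $\mathrm{SO}_{2,1}(\mathbb R)$, acting on $\mathbb H^3$. It satisfies $(G_1)$. At each cusp, $W=W_1\oplus W_2$, where $W_1\subset\mathbb R^{2,1}$ and $W_2$ is the line fixed by $\Gamma$. For $0<\chi<1$, the formula
$$N_R(\beta b+w_1+w_2+\alpha p)=|\beta|+|w_1|R^{-1/2}+|w_2|R^{-\chi/2}+|\alpha|/R$$
defines a $\chi$-scale.

Theorem 6.1 gives a geometrically finite quotient whose flow has rate $\chi$ everywhere, and no better rate on $\mathtt{NW}$. Its cusps are not asymptotically hyperbolic, so the theorem of [CM2] does not apply. Its best rate is strictly smaller than $\chi(\Gamma)=1$.

### 8.2. A group for which no convex set works

We prove Proposition 1.5. The ping-pong argument follows the idea of [ZZ2]. A general construction of round domains for such groups has been announced by Fléchelles, Islam and Zhu (see [F, BM2]). We give a direct argument for our example.

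**The cusp group.** Let
$$q(s,t,r)=s^6+t^6+s^4t^4+r^2,$$
and let $V$ be the span of $q$ and all its partial derivatives. The group $\mathbb R^3$ acts unipotently on $V$ by $(uf)(y)=f(y+u)$.

Put $p=1$, $b=q$ and $b^*(f)=f(0)$. Let $p^*$ be the form equal to $1$ on $q$ and to $0$ on its derivatives. We have $|s|^3t^4=(s^4t^4)^{3/4}|t|\le q^{11/12}$, and the other monomials are treated in the same way. So every derivative of positive order of $q$ is $O((1+q)^{11/12})$. Therefore
$$uf/q(u)\longrightarrow p^*(f)\,p\qquad(u\to\infty).\tag{8.1}$$

Let $H_+$ consist of $p$ and of those $f$ with $p^*(f)=1$ such that
$$f\ge M+|\partial^\alpha f|^{13/12}\quad\text{on }\mathbb R^3\text{ for all }\alpha\ne0.$$
This set is projectively compact and translation invariant. It shrinks to $p$ as $M\to\infty$. If $p^*(f)=1$, then $f+R\in H_+$ for large $R$. Hence $\ker p^*$ is the only supporting hyperplane of $H_+$ at $p$.

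**Ping-pong.** Write $(p_+,p_-)=(p,b)$ and $(p_+^*,p_-^*)=(p^*,b^*)$. Let $J$ be the involution that exchanges $p$ and $b$ and fixes $\ker p^*\cap\ker b^*$. We identify points with rays in the half-space $\{p^*+b^*>0\}$.

Choose a closed ball $B$ about $o=p+b$ on which $p_\pm^*>0$. Define compact sets of forms
$$D_\pm^*=\{\phi:\phi(o)=1,\ \phi\ge0\text{ on }B,\ |\phi(p_\pm)|\le\tfrac13\}.$$
Choose small closed balls $D_\pm$ about $p_\pm$, disjoint from $B$ and from each other, such that:

- every form in $D_\pm^*$ is positive on $D_\mp$;
- a form with $\phi(o)=1$ that is nonnegative on $B$ and vanishes somewhere on $D_\pm$ belongs to $D_\pm^*$.

Take $M$ so large that $H_+\subset D_+$ and $H_-:=JH_+\subset D_-$. Put $P_+=N\mathbb Z^3$ and $P_-=JP_+J$. By (8.1), for large $N$, each $u\in P_\pm\smallsetminus\{1\}$ maps $D_\mp\cup B$ into $D_\pm$ and $D_\mp^*$ into $D_\pm^*$. These maps have Lipschitz constants at most $\frac12$, which tend to $0$ as $u\to\infty$. Thus $\Gamma=\langle P_+,P_-\rangle$ is discrete and equals $P_+*P_-$.

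An infinite reduced word, with prefixes $g_k$, determines a point $\xi$ and a form $\xi^*$ by nested intersection. The accumulation set $\Lambda$ of $\Gamma o$ consists of these points and the orbits of $p_\pm$. By the contraction property, the set
$$Z=\Lambda\cup\Gamma(B\cup H_+\cup H_-)$$
is compact. Let $\Omega_1$ be the interior of its convex hull. We examine the two kinds of limit points.

- Every point of $Z\smallsetminus H_\pm$ has a $P_\pm$-translate in $D_\mp\cup B$. So $p_\pm$ is bounded parabolic, and $p_\pm^*>0$ on $Z\smallsetminus\{p_\pm\}$.
- Let $\xi$ come from an infinite word, and let $z\in Z\smallsetminus\{\xi\}$. For large $k$, the points $g_k^{-1}\xi$ and $g_k^{-1}z$ lie in opposite balls $D_\pm$. So $\xi$ is conical and $\xi^*(z)>0$. If $\phi$ supports $\Omega_1$ at $\xi$, then each $\phi\circ g_k$ lies, up to scale, in the corresponding set $D^*_\pm$. Hence $\phi$ is proportional to $\xi^*$.

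Thus each point of $\Lambda$ has a unique supporting hyperplane, and this hyperplane meets $\overline{\Omega_1}$ only at that point. In particular, $C=\operatorname{conv}(\Lambda)\smallsetminus\Lambda$ lies in $\Omega_1$. Its neighbourhoods $C_r$ accumulate on $\partial\Omega_1$ only at $\Lambda$. By (3.2), every ray ending in $\Lambda$ eventually stays in $C_{1/2}$.

**A round domain.** For each $x$ at distance $1$ from $C$, choose a form $\phi_x$ with $\phi_x\le0$ on $C_{1/2}$ and $\phi_x(x)>\omega(x)$. This can be done equivariantly, since $\Gamma$ acts freely. Select an invariant, locally finite set of such points for which the sets $\{\phi_x>\omega\}$ cover $\partial C_1\cap\Omega_1$.

The corresponding sets $\{\phi_x>0\}$ are locally finite in $\Omega_1$. Otherwise, a limit of segments would give a ray ending in $\Lambda$ and missing $C_{1/2}$. So $I=\sum_x\max(\phi_x,0)^3$ is $\mathcal C^2$.

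As in §6.4, $\Omega=\{\omega-I/\omega^2>0\}$ is an invariant domain between $C_{1/2}$ and $C_1$. Inside $\Omega_1$, its boundary is a regular level set of a strictly concave $\mathcal C^2$ function. The remaining boundary points are those of $\Lambda$. They lie in no boundary segment, and they are $\mathcal C^1$ points because $\Omega\supset C_{1/2}$. So $\Omega$ is round and $\Gamma$ is weakly geometrically finite.

**The obstruction.** Now let $\Omega$ be *any* round $\Gamma$-invariant domain. By Fact 4.1(a), $p$ and $b$ are limit points, with tangent hyperplanes $\ker p^*$ and $\ker b^*$. Choose the cone $K$ so that $p\in\overline K$. The group $P_+$ is unipotent, so it preserves $K$. By (8.1), $p^*\in K^*$. It follows that $b\in\overline K$ and $b^*\in K^*$.

For a large multiple $s$ of $N$, put
$$u=(s,0,0),\qquad v=(0,0,s^4),\qquad e=(0,s,0),\qquad c=uvb.$$
Since $q$ is the sum of a polynomial in the first two variables and a polynomial in the third,
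$$b+c=ub+vb.$$
Consider the chord $x_R=c+Rb$, which lies in $\mathtt{NW}$. The identity above gives $\|ub\|_{x_1}\le1$. Write $ub=\beta c+w+\alpha b$ in the coordinates of this chord. Then
$$|\alpha|\le1,\qquad\|w\|_{x_1}\le3,\qquad0\le\beta=\frac{q(u)}{q(u+v)}\le s^{-2}.$$
The form $\phi=b^*\circ e\in K^*$ takes the values
$$\phi(b)=s^6,\qquad\phi(ub)=s^8+2s^6,\qquad\phi(c)=2s^8+2s^6.$$
Hence $\phi(w)=s^8+O(s^6)$ and $\phi(x_{s^2})=3s^8+O(s^6)$. For large $s$ this gives $\|w\|_{x_{s^2}}\ge\frac14$, although $d_\Omega(x_1,x_{s^2})=\ln s\to\infty$. By Lemma 3.1, the flow is not uniformly hyperbolic on $\mathtt{NW}$. ∎

The group $P_+$ violates (U), since $q(u+e)\asymp s^8$ while $q(u)=q(e)=s^6$. The argument also used the relation $b+uvb=ub+vb$. We therefore leave the following open.

**Question.** Can a weakly geometrically finite group that violates (U) preserve a round domain whose flow is uniformly hyperbolic on $\mathtt{NW}$?
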